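\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathsf D}
\newcommand{\R}{\mathbb R}
\newcommand{\sour}{\mathsf s}
\newcommand{\tar}{\mathsf t}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\hq}{/\!\!/}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf A separation criterion for principal actions\\ of stacky Lie groupoids}
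\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Bursztyn, Noseda and Zhu, an action of a stacky Lie groupoid on a differentiable stack is principal exactly when a certain transporter stack is a manifold. We replace this condition by point-set ones. The quotient of any action is differentiable if and only if the coarse space of the transporter is locally Hausdorff, and the action is principal if and only if it is also free on points. Analogous criteria hold for higher stacks of every level. As an application, we determine the stacky Lie groupoids all of whose actions have differentiable quotients.
\end{abstract}

\section{Introduction}

A free and proper action of a Lie groupoid on a manifold gives rise to a principal bundle. The strength of this classical fact is that a smooth conclusion follows from hypotheses about points and topology. This paper gives a criterion of the same kind for stacky Lie groupoids, the higher symmetries that appear in the integration of Lie algebroids and in the theory of gerbes.

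Let a stacky Lie groupoid $\G\rra M$ act on a differentiable stack $\X$ with atlas $X_0$. The base change to $X_0\times X_0$ of the action-projection map $\X\times_M\G\to\X\times\X$ is a differentiable stack $\T$, which we call the \emph{transporter}. Its points are pairs $x,y\in X_0$ together with a point $g$ of $\G$ and an isomorphism $xg\to y$. Bursztyn, Noseda and Zhu \cite[Thm.~5.2]{BNZ} proved that the action is principal if and only if the action-projection map is weakly representable, which means that $\T$ is a manifold. This trades one smoothness question for another, and it leaves open when a non-principal action has a differentiable quotient. Our main result answers both questions in terms of the topological space $|\T|$ of isomorphism classes of points.

\begin{introthm}
The quotient $\X/\G$ is a differentiable stack if and only if $|\T|$ is locally Hausdorff. The action is principal if and only if, in addition, $\mathrm{Aut}_\G(1)\to\mathrm{Aut}_\X(x)$ is injective for every point $x$ of $\X$.
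\end{introthm}

There is no properness, \'etaleness or constant rank hypothesis. For a strict action, principality amounts to one explicit map of manifolds being injective with locally closed image (Corollary~\ref{cor:strict}). The corresponding statement for orbit spaces of Lie groupoids is false (Example~\ref{ex:zero}). What helps here is that $|\T|$ is itself a groupoid and the obstruction lies in its isotropy, where one can take powers. Manifolds are second countable throughout, and the theorem needs this (Example~\ref{ex:count}).

The full statement, Theorem~\ref{thm:main}, allows $\G$ and $\X$ to be differentiable $n$-stacks for any $n\le\infty$. For every $k\ge0$, it decides when the quotient is a differentiable $k$-stack and when $\X$ is a principal bundle over it. It would be even simpler to ask only that each stabilizer be Hausdorff. We show that this is not enough in general, but that it is enough over a dense open set (Example~\ref{ex:A} and Theorem~\ref{thm:generic}).

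Every action of an ordinary Lie groupoid on a differentiable stack has a differentiable quotient \cite[Cor.~5.3]{BNZ}; see \cite{GN} for groups. Our second result finds all stacky Lie groupoids with this property.

\begin{introthm}
All actions of $\G$ on differentiable stacks have differentiable quotients if and only if $|\G|$ is locally Hausdorff, the groups $\mathrm{Aut}_\G(1_m)$ have compact identity components, and their component groups have locally bounded exponent. For such $\G$, an action is principal if and only if it is free on points.
\end{introthm}

Theorem~\ref{thm:class} proves this at every finite level $n\geq1$.

Passing to higher levels is formal as far as weak representability is concerned, given the theory of geometric stacks \cite{Si,TV} and of principal $\infty$-bundles \cite{NSS}; see \cite{Li} for a simplicial approach to actions. The new content lies in the topological criteria. The closest earlier results assume more structure. Hoffman and Sjamaar \cite{HS} treat symplectic reduction by \'etale group stacks. Chen, Du and Jiang \cite{CDJ} show that a \emph{proper} Lie $2$-groupoid without $2$-isotropy is equivalent to a Lie groupoid. Trentinaglia \cite{Tr} studies quotients of Lie groupoids by kernels that are assumed to be submanifolds. The discreteness conditions of Crainic and Fernandes \cite{CF} and of Henriques \cite{He} decide the smoothness of the particular truncations that occur in Lie's third theorem, and they are the model for Lemma~\ref{lem:dich}. The proof of that lemma adapts the von Neumann--Cartan proof of the closed subgroup theorem. Our minimal charts are analogues of the minimal bi-submersions of \cite{AS} and the quasi-\'etale charts of \cite{Vi}.

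The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} sets up higher differentiable stacks and their minimal charts.
\item Section~\ref{sec:actions} defines actions, quotients and transporters.
\item Section~\ref{sec:main} proves the main theorem and the pointwise criterion, and gives examples showing that they are sharp.
\item Section~\ref{sec:class} proves the classification.
\item The Appendix verifies the formal properties of differentiable stacks that we use.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Manifolds are finite dimensional and second countable. They may be non-Hausdorff and may have components of different dimensions.

\subsection{Stacks and submersions}

A \textbf{stack} is a hypercomplete sheaf of $\infty$-groupoids on the site of manifolds. Limits and colimits are homotopical, isomorphism means equivalence, and epimorphism means effective epimorphism. We use the following standard facts \cite[Ch.~6]{Lu}. Call a morphism $(-1)$-connected if it is an epimorphism, and $k$-connected if it is an epimorphism with $(k-1)$-connected diagonal. These properties are stable under base change and can be tested after base change along an epimorphism. A morphism that is $k$-connected for all $k$ is an isomorphism. The truncation $\Y\to\tau_k\Y$ is the unique $k$-connected morphism to a $k$-truncated stack. Applying this to its diagonal gives, for a manifold $P\to\Y$ and $k\ge1$,
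\begin{equation}\label{eq:trunc}
\tau_{k-1}(P\times_\Y P)=P\times_{\tau_k\Y}P .
\end{equation}

The \textbf{points} of $\Y$ form the $\infty$-groupoid $\Y(*)$. Taking points commutes with limits, colimits and truncations. The word \emph{surjective} always refers to isomorphism classes of points.

\begin{definition}
A morphism $\A\to\B$ is a \textbf{submersion} if, for every manifold $U\to\B$, every point of $U\times_\B\A$ is isomorphic to a value of a local section over $U$. A \textbf{chart} is a submersion from a manifold, and an \textbf{atlas} is a surjective chart.
\end{definition}

For manifolds this is the usual notion. The following properties are immediate.
\begin{itemize}
\item[(S1)] Submersions are stable under composition and base change, and surjective ones are epimorphisms.
\item[(S2)] Being a submersion can be tested after base change along an epimorphism.
\item[(S3)] If $gf$ is a submersion and $f$ is surjective, then $g$ is a submersion.
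\item[(S4)] A $0$-connected morphism is a submersion, since it has local sections and connected fibres. This applies to $\Y\to\tau_k\Y$ for $k\ge0$.
\end{itemize}

The \textbf{coarse space} $|\Y|$ is the set of isomorphism classes of points, with the finest topology that makes all maps from manifolds continuous. Its open subsets define the open substacks of $\Y$. Submersions induce open maps. In particular $|\Y|=|\tau_k\Y|$, and for an atlas $P$ the map $P\to|\Y|$ is an open surjection, so that $|\Y|$ is second countable. For points of a chart, we write $p\sim p'$ if they have the same image in $|\Y|$. The chart is \textbf{injective} if this forces $p=p'$.

\subsection{Differentiable stacks}

For a class $\mathsf C$ of stacks, let $\mathsf C^+$ consist of the stacks $\Y$ having an atlas $P$ such that $P\times_\Y U\in\mathsf C$ for every manifold $U\to\Y$.

\begin{definition}
Let $\D_0$ be the class of manifolds, let $\D_n=\D_{n-1}^+$, and let $\D_\infty$ be the largest class with $\D_\infty\subset\D_\infty^+$. Members of $\D_n$ are \textbf{differentiable $n$-stacks}.
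\end{definition}

Then $\D_0\subset\D_1\subset\dots\subset\D_\infty=\D_\infty^+$, and we set $\infty\pm1=\infty$. Members of $\D_n$ are $n$-truncated, and $\D_1$ is the usual class of differentiable stacks. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:formal}
Let $0\le n\le\infty$, with $n\ge1$ in (c) and (d). Roman letters denote manifolds.
\begin{itemize}
\item[(a)] $\D_n$ is closed under taking open substacks. It contains every stack covered by countably many open substacks in $\D_n$.
\item[(b)] If $\A\in\D_n$ and one of the maps $\A\to V\leftarrow U$ is a submersion, then $\A\times_VU\in\D_n$.
\item[(c)] If $P$ is a chart of $\Y\in\D_n$, then $P\times_\Y U\in\D_{n-1}$ for all $U\to\Y$. Conversely, if $P$ is an atlas of a stack $\Y$ and $P\times_\Y P\in\D_{n-1}$, then $\Y\in\D_n$.
\item[(d)] If $\A\to\B$ is a morphism, $\B\in\D_n$, and $\A\times_\B B\in\D_n$ for some atlas $B$ of $\B$, then $\A\in\D_n$.
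\item[(e)] If $\A\to\B$ is a morphism in $\D_n$ and $B$ is a chart of $\B$, then $\A\times_\B B\in\D_n$.
\end{itemize}
\end{lemma}

We say that $\Y\in\D_\infty$ is \textbf{$k$-regular} at $y\in|\Y|$ if $y$ lies in an open substack $\cl U$ with $\tau_k\cl U\in\D_k$. By Lemma~\ref{lem:formal}(a), $\tau_k\Y\in\D_k$ if and only if $\Y$ is $k$-regular everywhere.

\begin{remark}\label{rem:inj}
A stack is $0$-regular on the image $\cl U$ of an injective chart $S$. Indeed, $S\to\tau_0\cl U$ is an epimorphism of sheaves of sets. It is also a monomorphism, because maps into $S$ are determined by their values.
\end{remark}

\subsection{Minimal charts}

Let $P$ be a chart of $\Z\in\D_\infty$. Choose an atlas $Q$ of $P\times_\Z P$, with induced submersions $s,t:Q\to P$. Thus $p\sim p'$ if and only if $(p,p')\in(s,t)(Q)$. Let $F_p\subset T_pP$ be the set of velocities of germs of curves through $p$ that become isomorphic to a constant in $\Z$. A pointed chart $(S,o)$ is \textbf{minimal} if $S$ is an open ball and $F_o=0$.

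\begin{lemma}\label{lem:min}
\begin{itemize}
\item[(a)] For $q\in Q$ we have $F_{t(q)}=dt(\ker d_qs)$ and $F_{s(q)}=ds(\ker d_qt)$. The codimension of $F_p$ is constant on each $\sim$-class.
\item[(b)] A small ball $S\subset P$ through $p$ with $T_pS\oplus F_p=T_pP$ is a minimal chart.
\item[(c)] In a minimal chart $(S,o)$, the class of $o$ is countable. If two germs $f,g:(U,u)\to(S,o)$ become isomorphic in $\Z$, then $\ker d_uf=\ker d_ug$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The image under $t$ of a curve in an $s$-fibre is constant in $\Z$, so $dt(\ker d_qs)\subset F_{t(q)}$. Conversely, let $c$ be a curve through $t(q)$ that is constant in $\Z$. It is then isomorphic in $\Z$ to the constant $s(q)$. After composing with a constant automorphism, we may assume that this isomorphism agrees at time $0$ with the one given by $q$. We get a curve in $P\times_\Z P$ that lifts to a curve through $q$ in an $s$-fibre, and $t$ maps the lift to $c$. The second formula is symmetric. Both $T_{t(q)}P/F_{t(q)}$ and $T_{s(q)}P/F_{s(q)}$ are therefore isomorphic to $T_qQ/(\ker ds+\ker dt)$.

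(b) Using a local section of $t$, we see from (a) that $F$ is locally the image of a vector bundle map. So $TS+F=TP$ along a small $S$. By (a), this makes $s:t^{-1}(S)\to P$ a submersion. By (S3) and (S2), $S$ is a chart of the open substack covered by $P$. It is minimal because $T_pS\cap F_p=0$.

(c) Take $P=S$. By (a), $F$ vanishes on the class of $o$. So $t$ is locally constant on $s^{-1}(o)$, which has countably many components. The pair $(f,g)$ lifts locally to $Q$, sending $u$ to a point $q$ over $(o,o)$, and $\ker d_qs=\ker d_qt$ by (a).
\end{proof}

The next lemma is familiar for Lie groupoids; compare \cite[App.~A]{Tr}.

\begin{lemma}\label{lem:sard}
Let $\A\in\D_\infty$, and let $\A\to W$ be a submersion to a manifold that is injective on $|\A|$. Then the diagonal $\A\to\A\times_W\A$ is a surjective submersion.
\end{lemma}

\begin{proof}
Let $P$ be an atlas, with induced submersion $\pi:P\to W$, and let $Q$ be as above. The fibres of $\pi$ are the $\sim$-classes. We have $F\subset\ker d\pi$, with codimension constant on each fibre. The map $t:s^{-1}(p)\to\pi^{-1}(\pi(p))$ is onto and its differential has image $F$. By Sard's theorem, $F=\ker d\pi$. Hence $Q\to P\times_WP$ is a surjective submersion, and we conclude by (S3) and (S2).
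\end{proof}

\begin{proposition}\label{prop:points}
A submersion $f$ between members of $\D_\infty$ that is an equivalence on points is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:formal}(e), it suffices to treat morphisms $f:\A\to W$ whose target is a manifold. Any such $f$ is an epimorphism. For an atlas $P$ of $\A$, the map $P\times_\A P\to P\times_WP$ is the base change of the diagonal of $f$ along an epimorphism. By Lemma~\ref{lem:sard}, it satisfies the same hypotheses as $f$. So if all such morphisms are $i$-connected, all are $(i+1)$-connected. Hence $f$ is $i$-connected for every $i$.
\end{proof}

\section{Stacky Lie groupoids, actions and quotients}\label{sec:actions}

\subsection{Actions}

A \textbf{stacky Lie groupoid} $\G\rra M$ of level $n$ is a groupoid object $\G_\bullet$ in stacks such that $\G_0=M$ is a manifold, $\G_1=\G$ lies in $\D_n$, and the source and target maps $\sour,\tar$ are submersions. Then $|\G|\rra M$ is a groupoid in sets. If $P$ is an atlas of $\Y\in\D_\infty$, then $P\times_\Y P\rra P$ is an example.

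An \textbf{action} on $\X\in\D_n$ along $\mathsf a:\X\to M$ is a groupoid object $\X\times_M\G\rra\X$ with a cartesian morphism to $\G_\bullet$ extending $\mathsf a$. Its colimit is denoted by $\X\hq\G$. By descent \cite[\S6.1.3]{Lu}, an action is the same as a morphism $\Y\to M\hq\G$ with an identification $\X=\Y\times_{M\hq\G}M$, and then $\Y=\X\hq\G$. We have $\X\times_\Y\X=\X\times_M\G$. By (S2), $\X\to\Y$ is a surjective submersion.

\begin{definition}
An action is \textbf{$k$-free} if the $\infty$-groupoid $(\X\hq\G)(*)$ is $k$-truncated.
\end{definition}

This condition involves single points only. By the homotopy exact sequence, for $k\ge1$ it says that for each point $x$ the homomorphism
\[
\pi_i(\G,1_{\mathsf a(x)})\longrightarrow\pi_i(\X,x)
\]
induced by $g\mapsto xg$ is injective for $i=k$ and bijective for $i>k$. For $k=0$, it says that these maps are bijective for $i\ge1$ and that $xg\cong x$ implies $g\cong1$.

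\subsection{Quotients and principal bundles}

\begin{definition}
The \textbf{$k$-quotient} is $\X/_k\G=\tau_k(\X\hq\G)$. The action is \textbf{$k$-principal} if there is a morphism $\X\hq\G\to\cl S$, with $\cl S\in\D_k$, such that $\X\to\cl S$ is a surjective submersion and $\X\times_M\G\to\X\times_{\cl S}\X$ is an isomorphism.
\end{definition}

These conditions say that $\X\hq\G\to\cl S$ is an epimorphism with invertible diagonal, that is, an isomorphism. Therefore
\begin{equation}\label{eq:princ}
\text{the action is $k$-principal}\iff\X\hq\G\in\D_k ,
\end{equation}
and the base is then $\X/_k\G$. By (S4), $\X\to\X/_k\G$ is a surjective submersion for every action.

\begin{remark}
For $n=k=1$ these are the notions of \cite{BNZ}. The coherence axioms imposed there turn the bar construction into a groupoid object. Over a manifold $U$, its colimit is the $2$-groupoid whose arrows $x\to y$ are the pairs $(g,\,xg\to y)$. The prequotient of \cite[\S4.1]{BNZ} is obtained by identifying isomorphic arrows, so its stackification $\X/\G$ is $\X/_1\G$.
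\end{remark}

\subsection{Transporters}

Fix an atlas $P_0$ of $\X$. The first transporter is the base change of the action-projection map,
\[
\T_1=(P_0\times P_0)\times_{\X\times\X}(\X\times_M\G)=P_0\times_{\X\hq\G}P_0 .
\]
It equals $(P_0\times_M\G)\times_\X P_0$, so it lies in $\D_n$ by Lemma~\ref{lem:formal}(b,e). Hence $\X\hq\G\in\D_{n+1}$. Inductively, choose an atlas $P_i$ of $\T_i$ and put
\[
\T_{i+1}=P_i\times_{\T_i}P_i .
\]
We call $\T_k$ the \textbf{$k$-th transporter}. It depends only on the action-projection map and the chosen atlases, and it is a stacky Lie groupoid over $P_{k-1}$. The isotropy groups of $|\T_k|\rra P_{k-1}$ are the $k$-th homotopy groups of $(\X\hq\G)(*)$. With the subspace topology, we call them the \textbf{$k$-stabilizers}.

\section{Principal actions}\label{sec:main}

\subsection{The main theorem: freeness and separation}

\begin{theorem}\label{thm:main}
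Let a stacky Lie groupoid $\G\rra M$ of level $n\le\infty$ act on $\X\in\D_n$, and let $1\le k<\infty$.
\begin{itemize}
\item[(a)] The following are equivalent:
\begin{itemize}
\item[(i)] $\X/_k\G$ is a differentiable $k$-stack;
\item[(ii)] $|\T_k|$ is locally Hausdorff;
\item[(iii)] the units form a locally closed subset of $|\T_k|$;
\item[(iv)] no sequence of units has uncountably many limits in $|\T_k|$.
\end{itemize}
\item[(b)] The action is $k$-principal if and only if it is $k$-free and satisfies these conditions. This is also equivalent to $\T_1\in\D_{k-1}$.
\item[(c)] The quotient $\X/_0\G$ is a manifold if and only if $|\T_1|\to P_0\times P_0$ is open onto its image. The action is $0$-principal if and only if, in addition, it is $0$-free.
\end{itemize}
\end{theorem}

In particular, the conditions do not depend on the atlases. For $n=k=1$, the last sentence of (b) is the criterion of \cite{BNZ}, and the rest of (a) and (b) gives the first theorem of the Introduction. The main step is the following closed subgroup theorem, proved in Section~\ref{subsec:cartan}.

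\begin{proposition}\label{prop:cartan}
For a stacky Lie groupoid $\Z\rra B$ of any level, the following are equivalent: (i) $\tau_0\Z$ is a manifold; (ii) $|\Z|$ is locally Hausdorff; (iii) the units are locally closed in $|\Z|$; (iv) no sequence of units has uncountably many limits in $|\Z|$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Y=\X\hq\G$. Applying Lemma~\ref{lem:desc} below $k$ times, we find that $\tau_k\Y\in\D_k$ if and only if $\tau_0\T_k$ is a manifold. So (a) is Proposition~\ref{prop:cartan} for $\T_k\rra P_{k-1}$. The first sentence of (c) is Lemma~\ref{lem:zero} below.

Now let $k\ge0$. If $\Y\in\D_k$, then $\Y$ is $k$-truncated, so the action is $k$-free and $\tau_k\Y\in\D_k$. Conversely, these two conditions make $\Y\to\tau_k\Y$ a submersion in $\D_\infty$ that is an equivalence on points. It is an isomorphism by Proposition~\ref{prop:points}. Together with \eqref{eq:princ}, this gives the criteria for principality in (b) and (c). The last sentence of (b) is Lemma~\ref{lem:formal}(c).
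\end{proof}

\begin{remark}\label{rem:any}
Any $\Y\in\D_\infty$ with atlas $P_0$ equals $P_0\hq(P_0\times_\Y P_0)$. So the theorem decides the differentiability of all truncations of all differentiable higher stacks.
\end{remark}

Here is the criterion for strict actions. Suppose that a strict Lie $2$-groupoid $G_1\rra G_0\rra M$ acts strictly on a Lie groupoid $X_1\rra X_0$. Let $K\subset G_1$ be the manifold of arrows $\eta:g\to1_m$ ending at a unit, and define
\[
\kappa:X_0\times_MK\to X_0\times G_0\times X_1,\qquad\kappa(x,\eta)=(x,\,g,\,\mathrm{id}_x\cdot\eta).
\]

\begin{corollary}\label{cor:strict}
The quotient $\X/\G$ is differentiable if and only if the image of $\kappa$ is locally closed. The action is principal if and only if, in addition, $\kappa$ is injective.
\end{corollary}

\begin{proof}
The embedded submanifold of triples $(x,g,\phi)$ such that $\phi$ has source $xg$ is an atlas of $\T_1$. The image of $\kappa$ is the preimage in this atlas of the units of $|\T_1|$, so it is locally closed if and only if (iii) holds. Finally, $\kappa(x,\eta)=\kappa(x,\eta')$ means that $\eta'\circ\eta^{-1}$ is an automorphism of the unit acting trivially on $x$. So $\kappa$ is injective if and only if the action is $1$-free.
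\end{proof}

\subsection{Proofs of lemmas}

\begin{lemma}\label{lem:hom}
A stacky Lie groupoid $\Z\rra B$ is $k$-regular at $z$ if and only if it is $k$-regular at $1_{\sour(z)}$.
\end{lemma}

\begin{proof}
For open $O\subset\R^d$ and $\cl U\subset\Z$, we have $\tau_k(O\times\cl U)=O\times\tau_k\cl U$. By Lemma~\ref{lem:formal}(b), $\R^d\times\Z$ is $k$-regular at $(0,w)$ if and only if $\Z$ is $k$-regular at $w$.

Let $P$ be a chart with a point $p$ over $z$. The shear map $(p',h)\mapsto(p',p'h)$ is an isomorphism $P\times_{\sour,\tar}\Z\to P\times_{\tar,\tar}\Z$ taking $(p,1_{\sour(z)})$ to $(p,z)$. The submersions $\sour,\tar:P\to B$ are locally projections. Hence, near these two points, the two sides are products of a Euclidean space with a neighbourhood in $\Z$ of $1_{\sour(z)}$ and of $z$, respectively.
\end{proof}

\begin{lemma}\label{lem:desc}
Let $P$ be an atlas of $\Y\in\D_\infty$, let $\T=P\times_\Y P$, and let $z\in|\T|$ have source $p$. For $k\ge1$, the stack $\Y$ is $k$-regular at the image of $p$ if and only if $\T$ is $(k-1)$-regular at $z$.
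\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hom}, we may take $z=1_p$. Let $V\subset P$ be open, with image $\cl U\subset\Y$. By (S4), $V$ is an atlas of $\tau_k\cl U$. So \eqref{eq:trunc} and Lemma~\ref{lem:formal}(c) give
\[
\tau_k\cl U\in\D_k\iff\tau_{k-1}(V\times_\Y V)\in\D_{k-1}.
\]
This proves the direct implication. Conversely, if $\T$ is $(k-1)$-regular at $1_p$, then it is so at $1_{p'}$ for all $p'$ in a neighbourhood $V$ of $p$. By Lemma~\ref{lem:hom}, it is $(k-1)$-regular on all of $V\times_\Y V$.
\end{proof}

\begin{lemma}\label{lem:zero}
With the same notation, $\tau_0\Y$ is a manifold if and only if $|\T|\to P\times P$ is open onto its image.
\end{lemma}

\begin{proof}
If $W=\tau_0\Y$ is a manifold, then $\T\to P\times_WP$ is a surjective submersion by Lemma~\ref{lem:sard}, hence open.

Conversely, let $Q$ be an atlas of $\T$ and let $(S,0)\subset P$ be a minimal chart through a given point. The submanifold $Q_S=(s,t)^{-1}(S\times S)$ is an atlas of $S\times_\Y S$, and $Q_S\to S\times S$ is still open onto its image. Lift the unit section locally to $Q_S$, and choose coordinates $(x,v)$ in which $s(x,v)=x$ and this lift is $v=0$. Put $h_v(x)=t(x,v)$. Then $h_0=\mathrm{id}$, and $h_v(0)=0$ by minimality.

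Choose $\varepsilon>0$ such that $h_v-\mathrm{id}$ is $\frac12$-Lipschitz on $|x|\le\varepsilon$ whenever $|v|\le\varepsilon$. By openness, there is $0<\delta\le\varepsilon$ such that any $x\sim x'$ of norm less than $\delta$ satisfy $x'=h_w(x)$ for some $|w|\le\varepsilon$. Fix $|x|<\delta/3$, and choose $|v|\le\varepsilon$ maximizing $r=|h_v(x)-x|$. The point $x'=h_v(h_v(x))$ is equivalent to $x$ and has norm at most $\frac94|x|<\delta$. So $|x'-x|\le r$. On the other hand, the Lipschitz bound gives $|x'-x|\ge2r-\frac12r$. Thus $r=0$, and the chart is injective on $|x|<\delta/3$. Now apply Remark~\ref{rem:inj}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cartan}}\label{subsec:cartan}

Fix $b\in B$ and a minimal chart $(S,o)$ of $\Z$ at $1_b$. We first put the multiplication in a normal form. Since $S\to\Z$ is a submersion, the unit and the multiplication lift to germs
\[
e:(B,b)\to(S,o),\qquad m:(S\times_{\sour,\tar}S,(o,o))\to(S,o).
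\]
The germs $R(p)=m(p,e(\sour p))$ and $L(p)=m(e(\tar p),p)$ become isomorphic to the chart map in $\Z$. So they preserve $\sour$ and $\tar$, and they are invertible by Lemma~\ref{lem:min}(c). Replace $m(p,q)$ by $m(R^{-1}p,L^{-1}q)$ and $e$ by $Re=Le$. (This is the principal isotope used in the theory of quasigroups \cite{Al}.) The new germs are again lifts, and now
\[
m(p,e(\sour p))=p=m(e(\tar p),p).
\]

Choose coordinates $(x,v)\in B'\times\R^d$ near $o$, where $B'$ is a ball around $b$, such that $\sour(x,v)=x$ and $e(x)=(x,0)$. For $x$ near $b$ and small $u,v$, define $\mu_x(u,v)$ by
\[
m\big((\tar(x,v),u),(x,v)\big)=(x,\mu_x(u,v)).
\]
Then $\mu_x(u,0)=u$ and $\mu_x(0,v)=v$. Let
\[
N_x=\{v:(x,v)\sim(x,0)\},\qquad N=\{(x,v):v\in N_x\}.
\]
The set $N_b$ is countable by Lemma~\ref{lem:min}(c). We need two consequences of the groupoid structure of $|\Z|$.
\begin{itemize}
\item[(N1)] If $u,v\in N_x$ are small, then $\tar(x,v)=x$ and $\mu_x(u,v)\in N_x$.
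\item[(N2)] If $(x,v)\sim(x,v')$ are near $o$, then $v'=\mu_x(u,v)$ for some $u\in N_{\tar(x,v)}$, and $u$ tends to $0$ as both points tend to $o$.
\end{itemize}
For (N2), solve for $u$ by the implicit function theorem and cancel the class of $(x,v)$ in $|\Z|$.

\begin{lemma}\label{lem:dich}
\begin{itemize}
\item[(a)] If $N$ coincides with the zero section near $o$, then $\Z$ is $0$-regular at $1_b$.
\item[(b)] If $(b_j,v_j)\in N$ tends to $o$ and $v_j\ne0$, then a subsequence of $(1_{b_j})$ has, in every neighbourhood of $1_b$, uncountably many limits lying in the isotropy group at $b$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Equivalent points have the same source, so (N2) shows that the chart is injective near $o$. Apply Remark~\ref{rem:inj}.

(b) Put $h_j=|v_j|$, and pass to a subsequence such that $v_j/h_j$ tends to a unit vector $\xi$. Consider the vector field $V(w)=\partial_v\mu_b(w,0)\,\xi$. It satisfies $V(0)=\xi$. By Taylor's formula,
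\[
\mu_{b_j}(w,v_j)=w+h_j\big(V(w)+\epsilon_j(w)\big),
\]
where $\epsilon_j\to0$ uniformly on a small closed ball. Define powers of $v_j$ by
\[
w_{j,0}=0,\qquad w_{j,i+1}=\mu_{b_j}(w_{j,i},v_j),
\]
as long as they stay in this ball. They lie in $N_{b_j}$ by (N1). They also form Euler's scheme for $V$, with step $h_j$ and an error that tends to zero. Let $\gamma$ be the integral curve of $V$ with $\gamma(0)=0$. The discrete Gronwall inequality gives $r_0>0$ such that
\[
w_{j,\lfloor r/h_j\rfloor}\longrightarrow\gamma(r)\qquad(0\le r\le r_0).
\]
Therefore $1_{b_j}$ converges in $|\Z|$ to the class of $(b,\gamma(r))$ for each such $r$. For small $r$, the point $\tar(b,\gamma(r))$ is a limit of $b_j$ inside the ball $B'$, so it equals $b$. By (N2), the small $v'$ with $(b,v')\sim(b,\gamma(r))$ lie in the countable set $\mu_b(N_b,\gamma(r))$. As $\gamma$ is injective near $0$, every interval $[0,\varepsilon]$ yields uncountably many classes.
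\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cartan}]
Since $|\Z|=|\tau_0\Z|$, (i) implies (ii). Assume (ii). Then $|\Z|$ is covered by countably many Hausdorff open sets, each containing at most one limit of a given sequence, so (iv) holds. Also (iii) holds, because the units form the equalizer of the continuous maps $z\mapsto z$ and $z\mapsto1_{\sour(z)}$.

Each of (iii) and (iv) rules out the conclusion of Lemma~\ref{lem:dich}(b). For (iii), note that limits near $1_b$ must be units, and $1_b$ is the only unit in the isotropy group at $b$. Hence Lemma~\ref{lem:dich}(a) applies at every $b$. By Lemma~\ref{lem:hom}, $\Z$ is $0$-regular everywhere, which is (i).
\end{proof}

\subsection{Application: a pointwise criterion}

\begin{theorem}\label{thm:generic}
Let $k\ge1$, and suppose that every $k$-stabilizer of the action is Hausdorff. Then there is a dense open invariant substack $\X'\subset\X$ with $\X'/_k\G\in\D_k$. If the action is $k$-free, it is $k$-principal on $\X'$.
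\end{theorem}

\begin{proof}
We must show that the open set of $k$-regular points of $\X\hq\G$ is dense. By Lemma~\ref{lem:desc}, it suffices to find, in any nonempty open $O\subset P_{k-1}$, a point at whose unit $\T_k$ is $0$-regular.

Among all minimal charts at all units $1_b$ with $b\in O$, choose one of least dimension. Put it in the form of Section~\ref{subsec:cartan}, with $B'\subset O$ small. It is minimal at $(x,0)$ for every $x\in B'$, since otherwise Lemma~\ref{lem:min}(b) would give a chart of smaller dimension. So Lemma~\ref{lem:dich} is available at each $(x,0)$. Part (b), applied with $b_j=x$, shows that $0$ is isolated in $N_x$, because the stabilizer at $x$ is Hausdorff. Thus $B'$ is the union of the sets
\[
B_i=\{x\in B':N_x\text{ contains no $v$ with }0<|v|<1/i\}.
\]
The unit map has a local lift through every point of $N$, so each $B_i$ is closed in $B'$. By Baire's theorem, some $B_i$ has an interior point, and Lemma~\ref{lem:dich}(a) applies there. The last assertion follows from Theorem~\ref{thm:main}(b).
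\end{proof}

\subsection{Examples}

Freeness and separation are independent. The action of $BS^1$ on a point has a differentiable quotient but is not $1$-free. The action of $[\R/\mathbb Q]$ on a point is $1$-free, but $|\T_1|=\R/\mathbb Q$ is not locally Hausdorff.

\begin{example}[Separation does not suffice for $k=0$]\label{ex:zero}
Take the action groupoid of the reflection $x\mapsto-x$ of $\R$ and delete the nontrivial arrow at $0$. The resulting Lie groupoid acts freely on $\R$. Its orbit space $[0,\infty)$ is Hausdorff, but it is not a manifold.
\end{example}

\begin{example}[Hausdorff stabilizers do not suffice]\label{ex:A}
Choose disjoint open intervals $J_j\subset(0,\infty)$ centred at $1/j$. Let $\Lambda\to\R$ be the \'etale bundle of groups with fibre $\mathbb Z$ over $\bigcup_j J_j$ and fibre $0$ elsewhere. Map it to the trivial line bundle $\underline\R$ by $\lambda(i)=i/j$ over $J_j$. The cokernel $A$ of $\lambda$ is a stacky Lie groupoid of level $1$ over $\R$. Its action on $\R$ is $1$-free, with $\T_1=A$, and its stabilizers are lines and circles. But the sequence of units over the points $1/j$ converges to every element of the line over $0$. So $A$ is not a manifold, and the quotient is not differentiable.
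\end{example}

\begin{example}[Second countability is needed]\label{ex:count}
Let $\R^\delta$ be the group $\R$ with the discrete topology. If it is admitted as a manifold, then $\G=[\R/\R^\delta]$ acts $1$-freely on a point, and $|\T_1|$ is a point. However $\T_1=\G$ is not a manifold, since the projection $\R\to\G$ is not isomorphic to a constant map.
\end{example}

\section{Stacky Lie groupoids with differentiable quotients}\label{sec:class}

Fix $1\le n<\infty$ and a stacky Lie groupoid $\G\rra M$ of level $n$. In this section, actions are on members of $\D_n$.

\subsection{The inertia bundle}

For a sheaf of abelian groups $A$ over a manifold $V$, let $B^iA\to V$ be its $i$-fold delooping. A \emph{bundle of Lie groups} is a Lie groupoid whose source and target maps coincide.

\begin{lemma}\label{lem:EM}
For $i\ge1$, we have $B^iA\in\D_i$ if and only if $A$ is a bundle of Lie groups. In that case the section $V\to B^iA$ is an atlas.
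\end{lemma}

\begin{proof}
The section is an epimorphism, and $V\times_{B^iA}V=B^{i-1}A$. The `if' part follows by induction from (S2) and Lemma~\ref{lem:formal}(c). Conversely, let $B^iA\in\D_i$. By (S4) and Lemma~\ref{lem:sard}, its diagonal over $V$ is a submersion. The section is a base change of this diagonal, so it is an atlas. Hence $B^{i-1}A$ lies in $\D_{i-1}$ and maps to $V$ by a submersion. Now descend on $i$.
\end{proof}

Put $\B=M\hq\G$ and $\bar\B=M/_n\G$, and suppose that $\bar\B\in\D_n$. By Theorem~\ref{thm:main}, this is a separation condition on $\G$; for $n=1$ it says that $|\G|$ is locally Hausdorff. The stack $\cl E=\B\times_{\bar\B}M$ lies in $\D_{n+1}$. It is $n$-connected and $(n+1)$-truncated over $M$, and it has a section. By the classification of pointed Eilenberg--MacLane objects \cite[Prop.~7.2.2.12]{Lu},
\[
\cl E=B^{n+1}I
\]
for a sheaf of abelian groups $I$ over $M$. By Lemma~\ref{lem:EM}, $I$ is a bundle of Lie groups. Its fibres are $I_m=\pi_n(\G,1_m)$, and we write $I_m^0$ for their identity components.

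\subsection{The classification}

\begin{theorem}\label{thm:class}
The following are equivalent:
\begin{itemize}
\item[(a)] $\X/_n\G\in\D_n$ for every action of $\G$.
\item[(b)] $M/_n\G\in\D_n$, and every $n$-free action of $\G$ is $n$-principal.
\item[(c)] $M/_n\G\in\D_n$, every $I_m^0$ is compact, and the exponent of $I_m/I_m^0$ is finite and locally bounded in $m$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) follows from Theorem~\ref{thm:main}(b). Below we use that the fibrewise exponential $\mathrm{Lie}(I)\to I$ is a local diffeomorphism with image $I^0=\bigcup_mI_m^0$.

\smallskip\noindent\textbf{(b)$\Rightarrow$(c).} Suppose that (c) fails. We claim that there are points $m_j\to m$, elements $a_j\in I_{m_j}$, and an open neighbourhood $W$ of $0_m$ in $I$ such that
\begin{equation}\label{eq:escape}
ia_j\notin W\qquad\text{for }0<|i|\le j .
\end{equation}
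If some $I_m^0$ is noncompact, take $m_j=m$, and let all $a_j$ equal one generator of an infinite discrete cyclic subgroup. Otherwise the exponent is unbounded near some $m$. Then take $W=I^0$ and $a_j$ of order greater than $j$ modulo $I^0$.

Condition \eqref{eq:escape} passes to subsequences. So we may assume that $m_j$ converges fast enough for there to be a smooth curve $c:\R\to M$, with $c(0)=m$, that equals $m_j$ on a small interval $J_j$ around $1/j$. (Sum bump functions with disjoint supports in a coordinate ball.) Let $\Lambda$, $\lambda$ and $A$ be as in Example~\ref{ex:A}, and put $L=c^*I$. Define $\alpha:\Lambda\to L$ by $\alpha(i)=ia_j$ over $J_j$, and let $K$ be the cokernel of $(\lambda,\alpha):\Lambda\to\underline\R\oplus L$.

The image of $\Lambda$ meets some neighbourhood of the zero section only in that section. Near $0\in\R$, the neighbourhood $(-1,1)\times c^*W$ works by \eqref{eq:escape}; near any other point, only finitely many $j$ occur. So the atlas $\underline\R\oplus L\to K$ is locally injective, and $K$ is a bundle of Lie groups by Remark~\ref{rem:inj}. Since $\lambda$ is injective, the sequence $0\to L\to K\to A\to0$ is exact. Its connecting map gives morphisms
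\[
\Y:=B^nA\longrightarrow B^{n+1}L\longrightarrow B^{n+1}I=\cl E\longrightarrow\B,
\qquad\text{with}\quad\Y\times_{\cl E}M=B^nK\in\D_n .
\]

We check that $\X=\Y\times_\B M$ lies in $\D_n$. We have $\X=\Y\times_{\cl E}\cl F$, where
\[
\cl F=\cl E\times_\B M=M\times_{\bar\B}M\in\D_{n-1}.
\]
Since $M\to\cl E$ is an epimorphism, $\cl F$ has an atlas $U$ such that $U\to\cl E$ factors through $M$. The resulting map $U\to M$ is a submersion, being induced by a projection of $M\times_{\bar\B}M$. So $\X\times_{\cl F}U=B^nK\times_MU\in\D_n$, and Lemma~\ref{lem:formal}(d) applies.

Thus $\G$ acts on $\X$ with $\X\hq\G=B^nA$. The action is $n$-free, since $B^nA$ is $n$-truncated. It is not $n$-principal, by Lemma~\ref{lem:EM} and Example~\ref{ex:A}. This contradicts (b).

\smallskip\noindent\textbf{(c)$\Rightarrow$(a).} Given an action, put $\Y=\X\hq\G$ and $\Y'=\Y\times_{\bar\B}M\in\D_{n+1}$. Then $\tau_n\Y'=\tau_n\Y\times_{\bar\B}M$. By Lemma~\ref{lem:formal}(d), it suffices to prove that $\tau_n\Y'\in\D_n$. We do so using Remark~\ref{rem:any}.

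\emph{Step 1: the transporters of $\Y'$.} Put $\cl H_0=\X$ and $\T_0=\Y'$. Given a morphism $\cl H_i\to\T_i$, choose a Hausdorff atlas $P_i$ of $\cl H_i$ and put
\[
\cl H_{i+1}=P_i\times_{\cl H_i}P_i,\qquad\T_{i+1}=P_i\times_{\T_i}P_i .
\]
The morphism $\cl H_0\to\T_0$ is a base change of $M\to B^{n+1}I$. Taking diagonals, we see inductively that $\cl H_i\to\T_i$ is a base change of $M\to B^{n+1-i}I$, for $i\le n$. So it is a surjective submersion, and $P_i$ is also an atlas of $\T_i$.

Since $\cl H_i\in\D_{n-i}$, the stack $H=\cl H_n$ is a Lie groupoid over $V=P_{n-1}$, and it is an atlas of $\T_n$. Let $\phi:V\to M$ be the induced map. The projection
\[
V\times_MBI=V\times_{\T_{n-1}}\cl H_{n-1}\longrightarrow\cl H_{n-1}
\]
induces a morphism of Lie groupoids $\rho:\phi^*I\to H$ over $V$. By the homotopy exact sequence, the image of $\rho$ is the kernel of the groupoid morphism $H\to|\T_n|$.

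\emph{Step 2: limits of units.} We verify condition (iv) of Theorem~\ref{thm:main}. Suppose that $(1_{x_j})$ has a limit in $|\T_n|$. Then $x_j$ converges to a unique $x\in V$, and all the limits lie in the isotropy group at $x$. Put $m=\phi(x)$. Let $C$ be the preimage of the set of limits in the isotropy Lie group $H_x$. It is closed. As $H\to|\T_n|$ is open, $h\in H_x$ belongs to $C$ if and only if $\rho(x_j,a_j)\to h$ for some $a_j\in I_{\phi(x_j)}$. So $C$ is a closed subgroup, hence a Lie group. We must show that its image in $|\T_n|$ is countable.

A basis of the kernel of $\exp$ at $m$ extends to a local frame $\ell_1,\dots,\ell_d$ of $\mathrm{Lie}(I)$ with $\exp\ell_i=0$. So over a small closed ball around $m$, the set $I^0=\exp(\sum_i[0,1]\ell_i)$ is compact, though perhaps not Hausdorff. Choose $\nu\ge1$ with $\nu I\subset I^0$ over this ball, and fix a free ultrafilter $\omega$ on $\mathbb N$. The set $D$ of $\omega$-limits of $(1_{x_j})$ in $H$ is countable, because $H$ is covered by countably many Hausdorff open sets.

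Let $\rho(x_j,a_j)\to h\in C$. By compactness, $(\nu a_j)$ has an $\omega$-limit $a\in I_m$. From
\[
1_{x_j}=\rho(x_j,a_j)^\nu\,\rho(x_j,\nu a_j)^{-1}
\]
we get $h^\nu\in D\,\rho(x,I_m)$. The $\nu$-th powers contain a neighbourhood of the identity in $C$, and countably many left translates of this neighbourhood cover $C$. So $C$ meets only countably many cosets of $\rho(x,I_m)$, as required.
\end{proof}

For instance, take $n=1$. Every $1$-free action of $BS^1$, or of $B(\bigoplus_{j\geq1}\mathbb Z/2)$, is principal. Each of $B\mathbb Z$, $B\R$ and $B(\bigoplus_{j\geq1}\mathbb Z/2^j)$ has a $1$-free action that is not.

\begin{corollary}
Let $n=1$, and suppose that the stack $\G$ is presented by a proper Hausdorff Lie groupoid $G_1\rra G_0$. Then every action of $\G$ has a differentiable quotient, and it is principal if and only if it is $1$-free.
\end{corollary}

\begin{proof}
The space $|\G|$ is Hausdorff, so $W=\tau_0\G$ is a manifold and $M/_1\G\in\D_1$. By Lemma~\ref{lem:sard}, $G_1\to G_0\times_WG_0$ is a proper submersion. The bundle $I\to M$ is locally a base change of it. By Ehresmann's theorem, $I$ is a locally trivial bundle of compact manifolds, so condition (c) holds.
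\end{proof}

\appendix
\section{Appendix: proof of Lemma~\ref{lem:formal}}

In (a) and (d) we use the following principle. If classes $\mathsf E_n$ satisfy $\mathsf E_0\subset\D_0$ and $\mathsf E_n\subset\mathsf E_{n-1}^+$ for $1\le n\le\infty$, then $\mathsf E_n\subset\D_n$. This holds by induction for finite $n$, and by maximality for $n=\infty$.

(a) An atlas restricts to open substacks. Let $\mathsf E_n$ be the class of stacks with a countable open cover by members of $\D_n$. Then $\mathsf E_0=\D_0$ by gluing. For $n\ge1$, take the disjoint union of atlases of the members of the cover. It is an atlas whose base changes to manifolds are countable disjoint unions of members of $\D_{n-1}$. So $\mathsf E_n\subset\mathsf E_{n-1}^+$.

(b) The case $n=0$ is classical. If $n\geq1$ and an atlas $P$ exhibits $\A\in\D_{n-1}^+$, then $P\times_VU$ is a manifold and exhibits $\A\times_VU\in\D_{n-1}^+$.

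(c) Suppose that $P$ is a chart and $P'$ an atlas of $\Y$, with $P\times_\Y P'\in\D_{n-1}$. Any $U\to\Y$ factors locally through $P'$, and $P\times_\Y P'\to P'$ is a submersion. So $P\times_\Y U\in\D_{n-1}$ by (a) and (b). For the first assertion, let $P'$ be an atlas exhibiting $\Y\in\D_{n-1}^+$. For the second, take $P'=P$.

(d) Let $\mathsf E_n$ be the class of stacks $\A$ as in the statement, and put $\mathsf E_0=\D_0$. An atlas $A$ of $\A\times_\B B$ is also an atlas of $\A$. For $U\to\A$, the morphism $A\times_\A U\to B\times_\B U$ is a base change of $A\to\A\times_\B B$. By (c), its target and its base changes to manifolds lie in $\D_{n-1}$. Hence $A\times_\A U\in\mathsf E_{n-1}$.

(e) The case $n=0$ is classical. For $n\ge1$, apply (d) to $\A\times_\B B\to\A$, using (c).\qed

\end{document}
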